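\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\sym}{sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The cubic moment in the depth aspect]{An asymptotic formula for the cubic moment over local component families in the depth aspect}
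\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an odd prime $p$. Hu, Petrow and Young proved a Lindel\"of-on-average upper bound for the cubic moment of $L(1/2,f)$ over the newforms of level $Q=p^\alpha$ with a specified local component at $p$. We evaluate this moment asymptotically, for holomorphic forms of fixed weight at least $6$ and for every local component, principal series or supercuspidal. The error term is $O((\log Q)^{4/3+\eps})$, which confirms the conjectured terms of order $(\log Q)^3$ and $(\log Q)^2$. The main input is cancellation in a $p$-adic bilinear form whose variables are shorter than the modulus $q$ by a factor of only $\exp((\log q)^{1/3+\eps})$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of results}
Weyl-strength bounds for central values on $\PGL_2$ can be extracted from cubic moments over very thin families, with about $Q^{1/2}$ members of conductor $Q$. An upper bound for the moment suffices for that purpose. The conjectures of Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predict much more: the normalized moment should be a cubic polynomial in $\log Q$, up to a small error. This paper proves the first two terms of that prediction in the depth aspect.

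Let $p$ be an odd prime, and let $\sigma$ be an irreducible unitary generic representation of $\PGL_2(\Q_p)$ of conductor $Q=p^\alpha$, with $\alpha\geq4$. Put $q=p^{\lfloor\alpha/2\rfloor}$. If $\sigma=\pi(\chi,\chi^{-1})$, let $\sigma[0]$ consist of the $\pi(\chi_1,\chi_1^{-1})$ with $\chi_1/\chi$ unramified and unitary. If $\sigma$ is supercuspidal, let $\sigma[0]$ consist of $\sigma$ and its unramified quadratic twist. The \emph{local component family} $\cF$ is the set of holomorphic newforms of weight $\kappa$, level $Q$ and trivial character whose component at $p$ lies in $\sigma[0]$. Every such newform belongs to one of these families. For fixed $p$ and $\kappa$, the main theorem of Hu, Petrow and Young \cite{HPY25} states that
\begin{equation}\label{eq:HPY}
\sum_{f\in\cF}L(1/2,f)^3\ll Q^{1/2+\eps}.
\end{equation}

We use the harmonic weights
\[
w(f)=\frac{2\pi^2(1+p^{-1})}{(\kappa-1)\,d_\sigma\,L^{(p)}(1,\sym^2f)},
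\]
where $L^{(p)}$ has no Euler factor at $p$. Here $d_\sigma=q(p+1)/(p-1)$ for the principal series, while for supercuspidal $\sigma$ we have $d_\sigma=q$ or $q(p+1)$ according as $\alpha$ is even or odd. With these weights the diagonal term of the Petersson formula for $\cF$ is $1$. If $\alpha$ is even, all members of $\cF$ have the same root number $\epsilon(\cF)$. If $\alpha$ is odd, we put $\epsilon(\cF)=0$.

\begin{theorem}\label{thm:main}
Fix an odd prime $p$ and an even integer $\kappa\geq6$. For every local component family $\cF$ of weight $\kappa$ and level $Q=p^\alpha$,
\[
\sum_{f\in\cF}w(f)L(1/2,f)^3=\frac43\big(1+\epsilon(\cF)\big)\Big(1-\frac1p\Big)^3\cL^3+O_{p,\kappa,\eps}\big((\log Q)^{4/3+\eps}\big),
\]
where, with $\gamma_0$ denoting Euler's constant,
\[
\cL=\log\frac{\sqrt Q}{2\pi}+\frac{\Gamma'}{\Gamma}\Big(\frac\kappa2\Big)+2\gamma_0+\frac{2\log p}{p-1}.
\]
\end{theorem}

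The central values are non-negative \cite{Guo}, and $L^{(p)}(1,\sym^2f)\ll(\log Q)^3$. We can therefore replace $Q^\eps$ by a power of $\log Q$ in \eqref{eq:HPY} and in the depth aspect Weyl bound.

\begin{corollary}
With $p$ and $\kappa$ as above, $\sum_{f\in\cF}L(1/2,f)^3\ll Q^{1/2}(\log Q)^6$. Every newform of weight $\kappa$, level $Q=p^\alpha$ and trivial character satisfies $L(1/2,f)\ll Q^{1/6}(\log Q)^2$.
\end{corollary}

Theorem \ref{thm:main} falls short of the full conjecture. It does not detect the last two terms of the polynomial, and it gives neither a power saving nor an improvement of the exponent $1/6$. Its scope is also narrower than that of \cite{HPY25}: the level is a power of one fixed odd prime, and Maass forms and the weights $2$ and $4$ are not treated.

\subsection{Related works}
The bound \eqref{eq:HPY} continues the work of Conrey and Iwaniec \cite{CI} and of Petrow and Young \cite{PY20,PY23}. For the Conrey--Iwaniec family, Petrow \cite{Pet} separated the conjectured main term, of size $(\log Q)^3$, from a dual fourth moment of Dirichlet $L$-functions. The large sieve bounds the dual moment only by $(\log Q)^4$.

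The closest earlier result is due to Mujdei \cite{Muj}. For principal series of conductor $p^{2a}$, she averages over about $p^b$ neighbouring families and obtains the conjectured main term with error $O(p^{-b+a\eps})$. For fixed $p$ this enlarges the family by a power of $Q$. She points out that a single family would require cancellation in the dual moment, and she leaves this question and the supercuspidal case open. At the archimedean place, Qi \cite{Qi} has an asymptotic formula in windows of length $T^\eps$; see also Frolenkov \cite{Fro}. In another direction, Yang \cite{Yang} has proved the Weyl bound for conductor exponent $3$.

Several ideas below have antecedents. The geometric expansion in Section \ref{sec:overview} is the relative trace formula of Ramakrishnan and Rogawski \cite{RR}, summed into a theta series of the kind used in \cite{KNS}. Treating the longest Dirichlet polynomials separately is the strategy of Soundararajan and Young \cite{SY} and of Li \cite{Li}. Pascadi \cite{Pas} expands powers of a bilinear form as averages over words in a group, in his case $\mathrm{SL}_2$. That paper, like \cite{BP,FKMS}, is aimed at variables near the square root of the modulus. Pigeonholing entropy over scales is familiar from work such as \cite{Hoc}.

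\subsection{Overview of the proof}
We write the moment as an integral over $s\in\R^3$, where $s_i$ selects the part of the $i$th $L$-function of length about $qe^{-|s_i|}$. The integrand is a sum over integral matrices, and those with a zero entry give the main term. The others give, roughly,
\begin{equation}\label{eq:sketch}
\frac1{X\sqrt q}\sum_{m,n\ll X}A(m)B(n)\,\chi\Big(\frac{\sqrt m+\sqrt n}{\sqrt m-\sqrt n}\Big),\qquad X=qe^{-s_1}.
\end{equation}
Here $A$ and $B$ are weighted divisor functions and the square roots are $p$-adic. This is the dual moment before multiplicative Fourier expansion. A suitable partition of unity makes the weights in $A$ and $B$ have mean zero. Plancherel's formula then shows that the range $s_1\leq\Delta$ contributes $O(\Delta^4)$. Near the singular characters of \cite{PY23,HPY25} we also need the fourth moment along a coset.

It remains to find cancellation in \eqref{eq:sketch} when $s_1\geq\Delta=(\log q)^{1/3+\eps}$. The sequences are then nearly invariant under multiplication by $e(km/q)$ for small $k$. By H\"older's inequality, a large value of \eqref{eq:sketch} would make $A$ correlate with its image under a random word in these multiplications and the kernel. Each word is an operator with a $p$-adic analytic phase. Vinogradov's mean value theorem shows that this phase has large entropy. Hence, at some scale, many words differ only by an oscillating scalar function on phase space. Averaging them gives cancellation, because a shifted convolution estimate shows that $A$ is evenly spread in phase space.

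\section{Background tools}
\subsection{Notation and stationary phase}
Implied constants may depend on $p,\kappa,\eps$, and we assume that $Q$ is large. Put $\fg=1-1/p$ and $\varpi=Q/q^2\in\{1,p\}$. Write $v$ and $|\cdot|_p$ for the valuation and absolute value on $\C_p$, and $\e(x)=e(\{x\}_p)$ for $x\in\Q_p$. The measures $dx$ and $d^\times x$ give volume $1$ to $\Z_p$ and $\Z_p^\times$.

\begin{lemma}\label{lem:sp}
Let $F=\sum F_ix^i\in\Q_p[[x]]$ converge on $p^h\Z_p$. Suppose that $|F_2|_pp^{-2h}\geq1$ and $|F_i|_pp^{-ih}<|F_2|_pp^{-2h}$ for $i\geq3$. Then $\int_{p^h\Z_p}\e(F(x))\,dx$ vanishes unless $|F_1|_p\leq|F_2|_pp^{-h}$. In that case $F'$ has a unique zero $x_0\in p^h\Z_p$, and the integral is
\[
\gamma(F_2)|F_2|_p^{-1/2}\e(F(x_0)).
\]
Here $\gamma(F_2)$ has modulus $1$ and depends only on the square class of $F_2$.
\end{lemma}
\begin{proof}
A measure preserving analytic change of variable takes $F$ to $F_0+F_1x$ in the first case and to $F(x_0)+F_2x^2$ in the second. The latter gives a quadratic Gauss sum.
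\end{proof}

\subsection{The kernel formula}
The representation $\sigma$ is attached to a character $\xi$ of $E^\times$, where $E/\Q_p$ is a quadratic \'etale algebra. It is split for the principal series, with $\xi=(\chi,\chi^{-1})$, and it is ramified exactly when $\alpha$ is odd. Let $E^0$ be the set of elements of trace zero, viewed in $\C_p$ through a fixed homomorphism. By Postnikov's formula \cite[\S2.3]{HPY25}, there is $T\in E^0$ with
\begin{equation}\label{eq:post}
\xi(\zeta)=\e(\Tr(T\log\zeta))\quad(\zeta\in1+p\mathcal O_E),\qquad |T|_p=Q^{1/2}.
\end{equation}

Let $\mathcal R$ be the order consisting of the matrices
\[
\gamma=[a,b,c,d]=\begin{pmatrix}a&b/q\\ \varpi qc&d\end{pmatrix},\qquad a,b,c,d\in\Z.
\]
We write $m=ad$, $n=\varpi bc$ and $\ell=m-n=\det\gamma$. Let $v_0$ be a unit newvector of $\sigma$. Define the real-valued function $\varphi$ by $\varphi(\gamma)=\langle\sigma(\gamma)v_0,v_0\rangle$ if $p\nmid\ell$, and $\varphi(\gamma)=0$ otherwise. Normalize $f(z)=\sum\lambda_f(j)j^{(\kappa-1)/2}e(jz)$.

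\begin{lemma}\label{lem:kernel}
For all $\ell\geq1$,
\[
\sum_{f\in\cF}w(f)\lambda_f(\ell)f(z)\overline{f(z')}
=\frac{\fg\,\Gamma(\kappa)}{2(2\pi)^\kappa}\ell^{\frac{\kappa-1}2}
\sum_{\substack{\gamma\in\mathcal R\\ \det\gamma=\ell}}\varphi(\gamma)\,j(\gamma,z)^{-\kappa}\Big(\frac{\gamma z-\overline{z'}}i\Big)^{-\kappa}.
\]
\end{lemma}
\begin{proof}
Both sides vanish if $p\mid\ell$. Under $J=(\mathcal R\otimes\Z_p)^\times$ the vector $v_0$ generates an irreducible representation $\rho$, the type of $\sigma$. A unitary irreducible representation of $\PGL_2(\Q_p)$ contains $\rho$ exactly when it lies in $\sigma[0]$ \cite{BH,Hen}. By Schur orthogonality, $\frac{\dim\rho}{\operatorname{vol}J}\varphi1_J$ projects onto the newvector in those representations and annihilates all others; compare \cite[\S7]{HPY26}. If a maximal compact subgroup has volume $1$, then $\dim\rho/\operatorname{vol}J=\fg d_\sigma$. The lemma is now the kernel formula for Hecke operators in weight $\kappa>2$ \cite{KL} with this test function at $p$, combined with the Rankin--Selberg formula for $\|f\|^2$.
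\end{proof}

\begin{lemma}\label{lem:phi}
Let $p\nmid\ell$.
\begin{enumerate}
\item If $bc=0$, then $\varphi(\gamma)=\int_{\Z_p^\times}\e((b+c)x/q)\,d^\times x$.
\item If $\varpi=1$, then $\varphi([b,-a,d,-c])=i^\kappa\epsilon(\cF)\varphi([a,b,c,d])$.
\item Let $p\nmid m$ and $n\neq0$. Then $\varphi(\gamma)$ depends only on $v(b)$, $v(c)$ and $n/m$. If $v(b),v(c)\geq v(q)-1$, it is unchanged when $n/m$ is multiplied by an element of $1+p\Z_p$. Otherwise it vanishes unless $v(b)=v(c)=j$, and then
\begin{equation}\label{eq:phi}
\varphi(\gamma)=(p^j/q)^{1/2}\sum_{u\in E^0,\ u^2=n/m}\mathsf c(u)\,\xi(1+u).
\end{equation}
Here $\mathsf c(u)\ll1$, and $\mathsf c$ is invariant under $1+p^{h_0}\Z_p$ for some $h_0\ll1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the Kirillov model $v_0=1_{\Z_p^\times}$, and $v_0$ is an eigenvector of the Atkin--Lehner element with eigenvalue the local root number. This gives (1) and (2). The first assertion of (3) holds because diagonal units fix $v_0$.

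By the construction of $\sigma$ from the Weil representation \cite[\S1]{JL}, the element $\mathrm w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ acts with kernel $\mathcal J(xx')$, where
\[
\mathcal J(y)=c_E|y|_p^{1/2}\int_{\Nm\zeta=y}\xi(\zeta)\e(\Tr\zeta).
\]
When $|y|_p=Q$, only $\zeta\in T\mathcal O_E^\times$ contribute. Factor $\gamma$ as an upper unipotent, a lower unipotent and a diagonal matrix, and use $\sigma(\mathrm w)v_0=\pm1_{Q^{-1}\Z_p^\times}$. This gives
\[
\varphi(\gamma)=\pm\int_{\Z_p^\times}\int_{\Z_p^\times}\e\Big(\frac{bx-cx'/\ell}q\Big)\mathcal J\Big(\frac{xx'}Q\Big)d^\times x\,d^\times x'.
\]
Expanding $\mathcal J$ in multiplicative characters produces two Gauss sums with the same character. The invariance and vanishing claims follow.

Let $v(b)=v(c)=j\leq v(q)-2$. For fixed $\zeta$, the $x$-integral is a Kloosterman sum modulo $q/p^j$. It equals $(p^j/q)^{1/2}\sum\gamma(\varrho)\e(2\varrho)$, summed over $\varrho\in\Q_p$ with $\varrho^2=-n\Nm(\zeta)/\ell$. In logarithmic coordinates for $\zeta$ and $\bar\zeta$, the phase of $\xi(\zeta)\e(\Tr\zeta+2\varrho)$ has gradient
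\[
(T+\zeta+\varrho,\ -T+\bar\zeta+\varrho)
\]
by \eqref{eq:post}. Its critical points are $\varrho=Tu$, $\zeta=-T(1+u)$, where $u\in E^0$ and $u^2=n/m$. At these points $\Tr\zeta+2\varrho=0$. The Hessian determinant $\zeta\bar\zeta+\varrho(\zeta+\bar\zeta)/2$ differs from $-T^2$ by $O(q)$ times the size of the gradient. We may therefore cut the domain into $O(1)$ balls, each of which contributes zero or contains one uniformly non-degenerate critical point. As in Lemma \ref{lem:sp}, such a point contributes $\xi(-T)\xi(1+u)$ times a Gauss sum of size $\asymp q^{-1}$. This cancels the factor $Q^{1/2}$ in $\mathcal J$ and gives \eqref{eq:phi}.
\end{proof}

\subsection{Two mean value theorems}
Let $J_{l,D}(P)$ count the solutions of $x_1^j+\dots+x_l^j=y_1^j+\dots+y_l^j$, $1\leq j\leq D$, in integers from $[1,P]$. We need Vinogradov's theorem with its classical explicit constant \cite[Ch.~VI, Thm.~1]{Kar}, in the case
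\begin{equation}\label{eq:VMVT}
J_{D^2,D}(P)\leq D^{O(D^3)}P^{2D^2-D^2/4}\qquad(D\geq2).
\end{equation}
We also need the following case of \cite[Thm.~1.4]{PY23}. If $\psi$ is primitive modulo $q$, $d\mid q$ and $Z\geq1$, then
\begin{equation}\label{eq:PY}
\sum_{\chi\bmod d}\int_{-Z}^Z|L(1/2+it,\chi\psi)|^4dt\ll Z(d+q^{2/3})(qZ)^\eps.
\end{equation}

\section{Broad overview}\label{sec:overview}
\subsection{The theta series}
For $t\in\R$ let $G_f(t)=(2\pi y)^{\kappa/2}f(iy)/\Gamma(\kappa/2)$, where $y=e^t/\sqrt Q$. This function decays rapidly, it is even or odd according to the root number, and its integral is $L(1/2,f)$. Thus the cubic moment is $\int_{\R^3}\Theta(s)\,ds$, where
\[
\Theta(s)=\sum_{f\in\cF}w(f)G_f(s_1)G_f(s_2)G_f(s_3).
\]
The function $\Theta$ is invariant under the group $\mathsf W$ of order $24$ generated by permutations of the coordinates and changes of two signs.

Put $M=\sqrt Qe^{-s_1}/2\pi$ and $s_\pm=(s_2\pm s_3)/2$. Insert the Fourier expansion of $G_f(s_1)$ and apply Lemma \ref{lem:kernel} to obtain
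\begin{equation}\label{eq:theta}
\Theta(s)=\frac{\fg}{2M}\sum_{\gamma\in\mathcal R}\varphi(\gamma)\,
\Phi\Big(\frac{ae^{s_-}}{\sqrt M},\frac{\sqrt\varpi\,be^{-s_+}}{\sqrt M},\frac{\sqrt\varpi\,ce^{s_+}}{\sqrt M},\frac{de^{-s_-}}{\sqrt M}\Big),
\end{equation}
where
\[
\Phi(a,b,c,d)=\frac{\Gamma(\kappa)}{\Gamma(\kappa/2)^3}\,\frac{K(ad-bc)}{(a+d+i(c-b))^\kappa},\qquad K(x)=1_{x>0}\,x^{\kappa-1}e^{-x}.
\]
Write $\Theta=\Theta_{\rm sing}+\Theta_{\rm reg}$, according as $abcd=0$ or not.

\subsection{A partition of unity}
Let $\mathcal C$ be the cone $|s_2|,|s_3|\leq2s_1$.

\begin{lemma}\label{lem:partition}
There is a function $\Xi$, supported in $\mathcal C$, homogeneous of degree $2$ and smooth away from $0$, such that $\Omega=\partial_{s_+}\partial_{s_-}\Xi$ satisfies $\sum_{g\in\mathsf W}\Omega(gs)=1$ for $s\neq0$.
\end{lemma}
\begin{proof}
Choose $\vartheta$ supported in $\mathcal C$, homogeneous of degree $0$ and smooth away from $0$, with $\sum_g\vartheta(gs)=1$. Let $\mathcal V=\prod_{i<j}(s_i^2-s_j^2)$ and $\mathcal D=\prod_{i<j}(\partial_i^2-\partial_j^2)$. Both transform by the same sign character of $\mathsf W$, and $\mathcal D\mathcal V$ is a positive constant. Hence $\Omega=\mathcal D(\vartheta\mathcal V)/\mathcal D\mathcal V$ has the required sum. Finally, $\partial_{s_+}\partial_{s_-}=\partial_2^2-\partial_3^2$ is a factor of $\mathcal D$.
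\end{proof}

The function $\Omega$ is bounded, and $\int\Theta=24\int\Theta\,\Omega$. Theorem \ref{thm:main} is therefore a consequence of the next two lemmas.

\begin{lemma}\label{lem:sing}
We have $24\int\Theta_{\rm sing}\Omega=\frac43(1+\epsilon(\cF))\fg^3\cL^3+O(\log Q)$.
\end{lemma}
\begin{lemma}\label{lem:reg}
We have $\int\Theta_{\rm reg}\Omega\ll(\log Q)^{4/3+\eps}$.
\end{lemma}

\section{The singular terms}
We prove Lemma \ref{lem:sing}. Put $\cL_0=\log(\sqrt Q/2\pi)$ and
\begin{align*}
2y_1&=\cL_0-s_1-s_2+s_3,&2y_2&=\cL_0-s_1+s_2-s_3,\\
2y_3&=\cL_0+s_1-s_2-s_3,&2y_4&=\cL_0+s_1+s_2+s_3.
\end{align*}
The group $\mathsf W$ permutes the $y_i$. The function $\phi(x)=\exp(\kappa x/2-e^x)/\Gamma(\kappa/2)$ is a probability density with mean $\frac{\Gamma'}{\Gamma}(\kappa/2)$. Let
\[
\Psi(x)=\phi(x_1+x_2)\phi(x_2+x_3)\phi(x_1+x_3).
\]
Then $\int\Psi=1/2$, and $\Psi$ and its derivatives are $O(e^{-|x_1|-|x_2|-|x_3|})$. Let $\mathsf m_y$ be the measure with mass $1/j$ at $\log j-y$ for each $j\geq1$ prime to $p$, and let $\mathsf m_\infty=\fg\,dx$. Define
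\[
\mathsf D(y_1,y_2,y_3)=\int\Psi\,d\mathsf m_{y_1}\,d\mathsf m_{y_2}\,d\mathsf m_{y_3}.
\]
This function is bounded, and it is $O(e^{y_i})$ if $y_i\leq0$. By partial summation, replacing any $y_i\geq0$ by $\infty$ changes it by $O(e^{-y_i/2})$.

In the terms of \eqref{eq:theta} with $c=0$, use Lemma \ref{lem:phi}(1) and Poisson summation in $b$. Since $(x-ib)^{-\kappa}=\Gamma(\kappa)^{-1}\int_0^\infty t^{\kappa-1}e^{-t(x-ib)}dt$ for $x>0$, these terms sum to $\mathsf D(y_1,y_2,y_3)$. The terms with $b=0$, and those with $b=c=0$, are evaluated in the same way. So the terms with $bc=0$ sum to
\begin{equation}\label{eq:bc0}
\mathsf D(y_1,y_2,y_3)+\mathsf D(y_1,y_2,y_4)-\mathsf D(y_1,y_2,\infty).
\end{equation}

Put $\mathsf H(y)=2\fg^{-3}\mathsf D(y,\infty,\infty)$ and $\Theta_0(s)=\frac12\fg^3\prod_{i=1}^4\mathsf H(y_i)$. On $\mathcal C$, one of $y_3,y_4$ is at least $(\cL_0+s_1)/2$, and we replace it by $\infty$. Of the remaining three variables, we replace the two of largest absolute value by $\pm\infty$. After these replacements \eqref{eq:bc0} and $\Theta_0$ agree. Their difference is therefore
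\[
\ll e^{-(\cL_0+s_1)/4}+\sum_{i<j}e^{-(|y_i|+|y_j|)/4}.
\]
For $s_1\geq2\cL_0$ both are $O(e^{-s_1/4})$, because $y_1+y_2=\cL_0-s_1$. Hence the difference has $L^1$-norm $O(\log Q)$ on $\mathcal C$. As $\Theta_0$ is $\mathsf W$-invariant, the terms with $bc=0$ contribute $\int\Theta_0+O(\log Q)$.

The mean of $x_1$ under $2\Psi$ is $\frac12\frac{\Gamma'}{\Gamma}(\kappa/2)$. Also $\sum_{j\leq x,\,p\nmid j}j^{-1}=\fg(\log x+\gamma_0+\frac{\log p}{p-1})+O(1/x)$. It follows that $\mathsf H(y)=1_{2y>\cL_0-\cL}+\mathsf h(y)$, where $\mathsf h$ decays exponentially and $\int\mathsf h=0$. Expand the product defining $\Theta_0$. The term without $\mathsf h$ cuts out a regular tetrahedron inscribed in $[-\cL,\cL]^3$, of volume $\frac83\cL^3$. A term with one factor $\mathsf h(y_i)$ is $O(\cL)$, since $\int\mathsf h=0$ and the cross-section at height $y_i$ has area $\mathrm{const}\cdot\cL^2+O(\cL(1+y_i^2))$. The other terms are trivially $O(\cL)$. Thus $\int\Theta_0=\frac43\fg^3\cL^3+O(\log Q)$.

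Terms with $ad=0$ occur only if $\varpi=1$. By Lemma \ref{lem:phi}(2), their sum is $\epsilon(\cF)$ times \eqref{eq:bc0} with $s_2$ replaced by $-s_2$. The same argument applies to them, and Lemma \ref{lem:sing} follows.

\section{Divisor functions with weights of mean zero}
In this section $X,s>0$ and $\theta$ are real numbers. Let $g(t)=g_0(t/s)$, where $g_0$ is smooth, supported in $[-3,3]$, and satisfies $|g_0'|\leq1$. Let $\beta$ be smooth and supported in $[-1,1]^2$, with all derivatives up to some large fixed order bounded by $1$. For $m\neq0$ put
\begin{equation}\label{eq:A}
A(m)=e\Big(\frac{\theta m}X\Big)\sum_{ad=m}W(a,d),\qquad W(a,d)=\int_\R g'(t)\,\beta\Big(\frac{ae^t}{\sqrt X},\frac{de^{-t}}{\sqrt X}\Big)dt.
\end{equation}
Then $A$ is supported on $|m|\leq X$, it is bounded by a constant times the divisor function, and
\begin{equation}\label{eq:mean0}
\int_\R W(ae^t,de^{-t})\,dt=0\qquad(ad\neq0).
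\end{equation}

\subsection{The mean square}
\begin{lemma}\label{lem:L2}
We have $\|A\|_2^2\ll Xs$. The same holds if $g$ is replaced by a translate.
\end{lemma}
\begin{proof}
We treat $a,d>0$, the other quadrants being identical, and take $\theta=0$. Let $\tau_{it}(m)=\sum_{ad=m}(a/d)^{it}$. Fourier inversion along the hyperbola $ad=m$ gives
\[
A(m)=\int t\,\widehat g(t)\widetilde\beta(m/X,t)\tau_{it}(m)\,dt.
\]
Here $\|\widehat g\|_2^2\ll s$, and both $\widetilde\beta(x,t)$ and $x\partial_x\widetilde\beta(x,t)$ are $\ll\log(2/x)(1+|t|)^{-C}$ for $x\leq1$, with $C$ as large as we wish. Split $m$ into dyadic ranges and remove the dependence of $\widetilde\beta$ on $m$ by partial summation and Minkowski's inequality. It then suffices to prove, for $Y\geq1$ and an absolute constant $C_1$, that
\begin{equation}\label{eq:L2}
\sum_me^{-m/Y}\Big|\int t\,\omega(t)\tau_{it}(m)\,dt\Big|^2\ll Y\int|\omega(t)|^2(1+|t|)^{C_1}dt.
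\end{equation}

Put $\lambda_1=t-t'$ and $\lambda_2=t+t'$. Ramanujan's identity and $4tt'=\lambda_2^2-\lambda_1^2$ give
\[
4tt'\sum_me^{-m/Y}\tau_{it}(m)\tau_{it'}(m)=\frac1{2\pi i}\int_{(1)}Y^{1+z}\mathcal Z(z;t,t')\Big(\frac1{z^2+\lambda_1^2}-\frac1{z^2+\lambda_2^2}\Big)dz,
\]
where
\[
\mathcal Z(z;t,t')=\frac{\Gamma(1+z)}{\zeta(2+2z)}\prod_{j=1,2}\prod_\pm(z\pm i\lambda_j)\zeta(1+z\pm i\lambda_j)
\]
is holomorphic for $\operatorname{Re}z>-1/2$. Moving to $\operatorname{Re}z=-1/4$, we obtain $Y$ times
\[
\mathcal Z(0;t,t)\Big(\frac{\sin(\lambda_1\log Y)}{\lambda_1}-\frac{\sin(\lambda_2\log Y)}{\lambda_2}\Big)+O\big((1+|t|+|t'|)^{O(1)}\big).
\]
The sine kernels have norm at most $\pi$ on $L^2(\R)$, which proves \eqref{eq:L2}.
\end{proof}

\subsection{Shifted convolutions}
\begin{lemma}\label{lem:shift}
There is an absolute $\eta>0$ with the following property. If $r\geq p$ is a power of $p$, $p\nmid m_1$, and $l\neq0$ is divisible by $p$, then
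\[
\sum_{m\equiv m_1\,(r)}A(m)\overline{A(m+l)}\ll(re^s)^{O(1)}X^{1-\eta}.
\]
\end{lemma}
\begin{proof}
We may assume that $\theta=0$ and $|l|\leq2X$. At a cost of $O(X^{1-\eta})$, multiply $W$ by a smooth function of $ad$ that removes the range $|ad|\leq X^{1-2\eta}$. This preserves \eqref{eq:mean0}. Put $Y=re^sX^\eta$. Now $|a|$ and $|d|$ are within a factor $Y^{O(1)}$ of $\sqrt X$, and each derivative of $W$ costs $Y^{O(1)}X^{-1/2}$.

Fix $a\mid m$ and $a'\mid m+l$. Both are prime to $p$. Write $a=ba_1$ and $a'=ba_2$, where $b=(a,a')$ must divide $l$. Apply Poisson summation to $m$ modulo $r[a,a']$. By M\"obius inversion, the zero frequencies sum to
\[
\frac1r\sum_{b\mid l}\sum_c\mu(c)\,b\int\sum_{bc\mid a,\ p\nmid a}\frac{W(a,x/a)}{|a|}\sum_{bc\mid a',\ p\nmid a'}\frac{\overline{W(a',(x+l)/a')}}{|a'|}\,dx.
\]
Compare each inner sum with the corresponding integral, which vanishes by \eqref{eq:mean0}. Each sum is $\ll Y^{O(1)}X^{-1/2}$. Since $bc\ll Y^{O(1)}\sqrt X$, the total is $\ll Y^{O(1)}X^{1/2}$.

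A frequency $j\neq0$ is negligible unless $b|j|\leq Y^{O(1)}$. It carries a smooth weight of size $Y^{O(1)}$ and the phase
\[
e\Big(-\frac{j(l/b)\overline{ra_1}}{a_2}+\frac{jm_1\overline{ba_1a_2}}r\Big).
\]
Split $a_1$ into classes modulo $r$, complete the sum over $a_1$, and apply Weil's bound. This gives $Y^{O(1)}X^{1/4}(jl,a_2)^{1/2}$. The sum over $a_2,b,j$ is then $\ll Y^{O(1)}X^{3/4}$. It remains to take $\eta$ small enough.
\end{proof}

\subsection{Distribution in phase space}
For a character $\psi$ modulo $q$ and $r'\mid q/p$, put
\[
\|A\|_{\psi,r'}^2=\frac1{\fg q}\sum_{\chi\bmod q/r'}\Big|\sum_mA(m)\psi\chi(m)\Big|^2
=\frac1{r'}\sum_{m\equiv m'\,(q/r')}A(m)\psi(m)\overline{A(m')\psi(m')}.
\]
Fix a sufficiently small absolute constant $\delta>0$. From now on, $r=p^{2\lfloor\delta v(q)\rfloor}$. We call a sequence $A$ \emph{$\cN$-flat} if
\[
\|A1_{m\equiv m_1\,(r)}\|_{\psi,r}\leq\cN/r\qquad\text{for all }m_1\text{ and }\psi.
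\]

\begin{lemma}\label{lem:flat}
Let $A$ be given by \eqref{eq:A}.
\begin{enumerate}
\item Suppose that $Xe^s\leq qr^3$. Then $\|A\|_{\psi,r'}^2\ll X(1+s)/r'$ for all $r'\mid r$. If moreover $X\geq q^{1/4}$, then $A$ is $\cN$-flat with $\cN^2\ll X(\log q)^3$.
\item If $\psi$ is primitive and $p\leq r'\leq q^{2/3}$, then $\|A\|_{\psi,r'}^2\ll q^\eps X(1+|\theta|)^{1+\eps}/\sqrt{r'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), terms with $m\neq m'$ occur only if $X\geq q/2r$. In that case $e^s\leq2r^4$, and there are $O(r^4)$ possible shifts $m'-m$. For each shift, $\psi(m)\overline{\psi(m')}$ depends only on $m$ modulo $r$. By Lemma \ref{lem:shift} these terms contribute $r^{O(1)}X^{1-\eta}\ll X/r^2$, if $\delta$ is small. For the terms with $m=m'$, use Lemma \ref{lem:L2} in the first assertion. In the second, use the bound $\sum_{m\leq X,\,m\equiv m_1(r)}\tau_0(m)^2\ll Xr^{-1}(\log X)^3$ of \cite{Shiu}.

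For (2), since $\|g'\|_1\ll1$, we may fix $t$ in \eqref{eq:A}. Put $Z=1+|\theta|$. Apply Mellin inversion in each quadrant to $\beta(a,d)e(\theta ad)$, on the lines of real part $1/2$. The operator $a\partial_a$ costs a factor $Z$, while $a\partial_a-d\partial_d$ costs $O(1)$. Cauchy--Schwarz and Plancherel's formula therefore give
\[
\Big|\sum_mA(m)\psi\chi(m)\Big|^2\ll X\iint\frac{|L(\frac12+it_1,\psi\chi)L(\frac12+it_2,\psi\chi)|^2}{(1+|t_1-t_2|)^4(1+|t_1|/Z)^4}dt_1dt_2
\ll X\int\frac{|L(\frac12+it,\psi\chi)|^4}{(1+|t|/Z)^2}dt.
\]
Now sum over $\chi$ using \eqref{eq:PY}.
\end{proof}

\section{The bilinear estimate}
Fix $0<\eps<1/6$ and put $\Delta=(\log q)^{1/3+\eps}$. Let $h$ be an integer with $10\leq h\leq(\log q)^{1/4}$, and let $u_0\in E^0$ satisfy
\[
|1-u_0^2|_p=1,\qquad|u_0(1+u_0^2)|_p\geq p^{-h/10}.
\]
Let $m_0\in\Z_p^\times$ and $n_0=m_0u_0^2$.

\begin{proposition}\label{prop:bilinear}
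Let $A$ and $B$ be sequences supported on integers $|m|,|n|\leq qe^{-\Delta}$ with $m\in m_0(1+p^h\Z_p)$ and $n\in n_0(1+p^h\Z_p)$. If $A$ is $\cN$-flat, then
\[
\sum_{m,n}A(m)B(n)\,\xi\big(1+\sqrt{n/m}\big)\ll p^hq^{1/2}\cN\|B\|_2\exp(-(\log q)^\eps),
\]
where the square root is the one close to $u_0$.
\end{proposition}

In this section the letters $a$ and $b$ denote exponents.

\subsection{An entropy lemma}
Let $N=p^\nu$, and let $\Z_p\langle x,y\rangle$ be the ring of power series over $\Z_p$ whose coefficients tend to $0$. For $S$ in this ring, define an operator on functions on $\Z/N\Z$ by
\[
\Op(S):\ \e(xy/N)\longmapsto\e\big((xy+S(x,y))/N\big)\qquad(y\in\Z/N\Z).
\]
For a ball $\fB=z_0+p^j\Z_p^2$, put
\[
v_\fB(S)=\min_{|\lambda|\geq1}\big(v(S_\lambda)+j|\lambda|\big),
\]
where the $S_\lambda$ are the Taylor coefficients at $z_0$. This does not depend on the choice of centre. If $\fB'\supset\fB$ has radius $p^{-j'}$, then
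\begin{equation}\label{eq:convex}
\frac{j'}jv_\fB(S)\leq v_{\fB'}(S)\leq v_\fB(S)-(j-j').
\end{equation}

Suppose that $r=p^{2b}$ with $4b\leq\nu$. A \emph{cell} is a ball $z=(x_0,y_0)+r\Z_p^2$. Let $\Pi_z$ be the product of the two commuting projections onto the functions supported on $x\equiv x_0\pmod r$ and onto the frequencies $y\equiv y_0\pmod r$.

\begin{lemma}\label{lem:entropy}
For each $\beta>0$ there is $C_\beta$ with the following property. Let $b\geq\beta\nu$, and let $j_*$ be an integer with $4/\beta\leq j_*\leq b$. Let $w$ run over a finite probability space, and let $S_w\in\Z_p\langle x,y\rangle$ satisfy $\|\Op(S_w)\|\leq1$. Suppose that for every $w'$ and every ball $\fB$ of radius $p^{-j_*}$,
\begin{equation}\label{eq:nonconc}
\mathbb P\big(v_\fB(S_w-S_{w'})\geq\nu/2\big)\leq N^{-C_\beta}.
\end{equation}
If $\|\Pi_zf\|\leq\cN/r$ for every cell $z$, then
\[
\mathbb E\,\langle\Op(S_w)f,f\rangle\ll_\beta\cN^2\nu^2p^{-\beta j_*/16}.
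\]
\end{lemma}
\begin{proof}
Write $\langle\Op(S_w)f,f\rangle=\sum_zM_z(w)$, where
\[
M_z(w)=N^{-1/2}\sum_{(x,y)\in z\bmod N}\widehat f(y)\overline{f(x)}\,\e\big((xy+S_w(x,y))/N\big).
\]
Within a cell, shifting $x$ or $y$ by $N/r$ multiplies the exponential by a constant $r$th root of unity. Thus $M_z(w)$ involves only $\Pi_{z'}f$ and $\Pi_{z''}f$, for two cells $z',z''$. Hence $|M_z(w)|\leq\cN^2/r^2=\cN^2\operatorname{vol}(z)$.

Choose integers $b=j_0>\dots>j_I=j_*$ with $j_{i+1}\geq(1-\beta/2)j_i$ and $I\ll\log(2\nu/j_*)$. For a cell $z$, let $\fB_i(z)$ be the ball of radius $p^{-j_i}$ containing it. Call $w,w'$ \emph{$i$-equivalent at $z$} if
\[
v_{\fB_i(z)}(S_w-S_{w'})\geq\nu-b.
\]
These equivalence relations become finer as $i$ increases. Let $P_i(z,w)$ be the probability of the class of $w$. Call $i<I$ a \emph{drop} for $(z,w)$ if $P_{i+1}(z,w)\leq p^{-j_*}P_i(z,w)$.

If there is no drop, then $P_0(z,w)\leq p^{Ij_*}N^{-C_\beta}$ by \eqref{eq:nonconc}, and $Ij_*\ll\nu$. A $0$-class is determined by the Taylor coefficients of order at most $1/\beta$ modulo $N$, so there are $N^{O_\beta(1)}$ such classes. If $C_\beta$ is large, then for each $z$ the $w$ without a drop have probability at most $1/N$.

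Sort the other pairs $(z,w)$ by their \emph{last} drop $i$. The condition that $i$ is the last drop depends on $z$ only through $\fB=\fB_i(z)$. Fix $i$, $\fB$ and an $i$-class $\mathcal K$. Choose $w_0\in\mathcal K$, and let $\mathcal K^*\subset\mathcal K$ consist of the elements with last drop $i$. For $w\in\mathcal K$, the function $\e((S_w-S_{w_0})/N)$ is constant on each cell of $\fB$, by \eqref{eq:convex}. Therefore
\begin{equation}\label{eq:class}
\sum_{z\subset\fB}\Big|\sum_{w\in\mathcal K^*}\mathbb P(w)M_z(w)\Big|\leq\cN^2\int_\fB\Big|\sum_{w\in\mathcal K^*}\mathbb P(w)\e(S_w/N)\Big|.
\end{equation}
Apply Cauchy--Schwarz and open the square. The pairs $w,w'\in\mathcal K^*$ that are $(i+1)$-equivalent have total probability at most $p^{-j_*}\mathbb P(\mathcal K)^2$. For any other pair, \eqref{eq:convex} gives
\[
v_\fB(S_w-S_{w'})<\frac{\nu-b}{1-\beta/2}\leq\nu-\frac{\beta\nu}2.
\]
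The mean of $\e((S_w-S_{w'})/N)$ over $\fB$ is then, up to a phase, $\int_{\Z_p^2}\e(G/p^k)$. Here $k>\beta\nu/2$, and $G$ is a polynomial of degree at most $d=\nu/j_*$, with Gauss norm $1$ and no constant term.

This integral is bounded by the measure of the set where $\nabla G\equiv0\pmod{p^{\lfloor k/2\rfloor}}$. One partial derivative of $G$ has Gauss norm at least $1/d$. A polynomial in one variable of degree at most $d$ and Gauss norm $1$ is at most $t$ in absolute value on a set of measure at most $dt^{1/d}$, as one sees by factoring it over $\C_p$. By Fubini, the corresponding bound in two variables is $2dt^{1/(2d)}$. So the integral is $\ll dp^{-k/(4d)}\ll\nu p^{-\beta j_*/8}$.

It follows that \eqref{eq:class} is $\ll\cN^2\operatorname{vol}(\fB)\mathbb P(\mathcal K)\nu p^{-\beta j_*/16}$. Summing over $\mathcal K$, $\fB$ and $i$ completes the proof.
\end{proof}

\subsection{The phase of a word}
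For $x\in p^h\Z_p$ and $u=u_0e^{x/2}$, formula \eqref{eq:post} gives $\xi(1+u)=\xi(1+u_0)\e(F(x))$, where
\[
F(0)=0,\qquad F'(x)=\frac{Tu}{1-u^2},\qquad F''(x)=\frac{Tu(1+u^2)}{2(1-u^2)^2}.
\]
The series $F'$ has Gauss norm $|Tu_0|_p\leq q$ on $|x|_p\leq1/p$, so Lemma \ref{lem:sp} applies to $F$. Put
\[
N=p^\nu=|F''(0)|_pp^{-2h},\qquad a=\Big\lfloor\frac\Delta{3\log p}\Big\rfloor,\qquad H=p^a.
\]
Then $\nu=v(q)-O(h)$ and $h=o(a)$. On $L^2(p^h\Z_p)$ define
\[
Uf(x')=|F''(0)|_p^{1/2}\int_{p^h\Z_p}\e(F(x'-x))f(x)\,dx.
\]
Let $V$ be the span of the $\e(tx)$ with $|t-F'(0)|_p\leq Np^h$. For such $t$, let $x_t\in p^h\Z_p$ solve $F'(x_t)=t$, and put $u(t)=u_0e^{x_t/2}$. By Lemma \ref{lem:sp}, $U$ annihilates $V^\perp$ and multiplies $\e(tx)\in V$ by $\gamma(F_2)\e(F(x_t)-tx_t)$.

Let $\mathsf e_k$ and $\mathsf e'_k$ be the operators of multiplication by $\e(Hkm_0e^x/q)$ and $\e(Hkn_0e^x/q)$. For odd $L$ and $k_1,\dots,k_L\in\Z$, consider the word
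\[
w=U^*\mathsf e'_{k_L}U\,\mathsf e_{k_{L-1}}\cdots\mathsf e_{k_2}\,U^*\mathsf e'_{k_1}U.
\]
We first describe its phase formally. Let $Y(\tau)=\widetilde u^{\,2}\in\Q(u)[[\tau]]$, where $\widetilde u=u+O(\tau)$ solves
\[
\frac{\widetilde u}{1-\widetilde u^{\,2}}=\frac u{1-u^2}+\tau.
\]
Define power series in $\mu$ by $\tau_0=0$ and
\begin{equation}\label{eq:rec}
\tau_i^+(\mu)=\tau_{i-1}(\mu)+Hk_i\mu,\qquad\tau_i\big(\mu\,Y(\tau_i^+(\mu))^{(-1)^i}\big)=\tau_i^+(\mu).
\end{equation}
Write $\tau_L(\mu)=\sum_{j\geq1}c_j(u)\mu^j$, and put $K_i=k_1+\dots+k_i$.

\begin{lemma}\label{lem:word}
The following statements hold uniformly in $L$ and the $k_i$.
\begin{enumerate}
\item The function $(u(1+u^2)^2)^jc_j(u)$ is a polynomial of degree $O(j)$.
\item If $u\in\C_p$ and $|u/u_0-1|_p\leq p^{-h}$, then $|c_j(u)|_p\leq p^{-j(a-h)}$.
\item For $j\geq2$, the function $(u/(1-u^2))^jc_j(u)$ is regular at $u=1$, with value
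\[
(-1)^{j-1}H^j\sum_{i=1}^L(-1)^iK_i^j.
\]
\item For $\e(tx)\in V$ we have $w\,\e(tx)=\e(tx+S(x,t))$, where
\[
S(x,t)=T\sum_{j\geq1}c_j(u(t))\frac{\mu^j}j,\qquad\mu=\frac{m_0e^x}{qT}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\widetilde u=u(1+z)$ and $\varsigma=\tau(1-u^2)/u$. The defining equation becomes
\[
z(1+u^2+2u^2\varsigma)+(1+\varsigma)u^2z^2=\varsigma(1-u^2).
\]
By induction, the coefficient of $\tau^j$ in $Y/u^2$ is $(u(1+u^2)^2)^{-j}$ times an integer polynomial of degree at most $6j$.

Take any non-archimedean absolute value, and let $0<\varrho<|u(1+u^2)^2|\max(1,|u|)^{-6}$. Then $Y/u^2-1$ has Gauss norm less than $1$ on $|\tau|\leq\varrho$. Suppose that $|H|R\max(1,|u|^2)\leq\varrho$. We claim that $\tau_i^+$ has Gauss norm at most $\varrho$ on $|\mu|\leq R|u|^2$ for odd $i$, and on $|\mu|\leq R$ for even $i$. Indeed, if this holds for $i$, the substitution in \eqref{eq:rec} is an analytic isomorphism from one of these discs onto the other. So $\tau_i$ is bounded by $\varrho$ on the other disc, and the induction continues. Consequently
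\[
|c_j(u)|\leq\varrho^{1-j}|H|^j\max(1,|u|)^{2j}.
\]
The places of $\Q(u)$ that are trivial on $\Q$ now give (1). The $p$-adic absolute value with $\varrho=p^{-h}$ gives (2).

For (3), use the local parameter $\omega=(1-u^2)/u$ at $u=1$. Then $Y(\tau/\omega)=1-\omega/(1+\tau)+O(\omega^2)$. Induction in \eqref{eq:rec} gives, in $\Q[[\omega,\mu]]$,
\[
\omega\,\tau_L(\mu/\omega)=HK_L\mu+\omega\sum_{i=1}^L(-1)^i\frac{HK_i\mu}{1+HK_i\mu}+O(\omega^2).
\]
Comparing coefficients of $\mu^j$ proves (3).

For (4), apply the factors of $w$ in turn. After an application of $U$ we use the variable $\mu=n_0e^x/(qT)$, and after $U^*$ we use $\mu=m_0e^x/(qT)$. Suppose that the current function is a constant times $\e(tx+S(x))$, where $S$ is a power series in $\mu$ without constant term and $dS/dx=T\tau(\mu)$. The operator $\mathsf e_k$ or $\mathsf e_k'$ adds $Hk\mu$ to $\tau$. By the bounds just proved, $S$ has Gauss norm at most $qp^{O(h)-a}$ on $|x|_p\leq p^{-h}$. So Lemma \ref{lem:sp} evaluates the next application of $U$, with the same factor $\gamma(F_2)$. Its critical point satisfies
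\[
F'(x'-x)=t+T\tau,\qquad\text{that is,}\qquad u_0^2e^{x'-x}=Y(\tau),
\]
where $Y$ is taken at $u=u(t)$. The derivative of the critical value with respect to $x'$ is again $t+T\tau$. This is exactly the recursion \eqref{eq:rec}. The critical value is $tx'+F(x_t)-tx_t+S(x)$ plus an analytic function of $\tau$ that vanishes at $\tau=0$. Hence the new $S$ again has no constant term. The case of $U^*$ is symmetric, and the constants $\gamma(F_2)\e(F(x_t)-tx_t)$ cancel in pairs.
\end{proof}

Write $x=p^h\mathsf x$ and $t=F'(0)+\mathsf y/(Np^h)$. After division by $\e(F'(0)x)$, the space $V$ becomes the space of functions of $\mathsf x\in\Z/N\Z$. By parts (2) and (4), $w$ acts on it as $\Op(S_w)$, where $S_w(\mathsf x,\mathsf y)=NS(x,t)\in\Z_p\langle\mathsf x,\mathsf y\rangle$.

\subsection{Non-concentration}
Let the $k_i$ be independent, with $\mathbb P(k_i=k)=(H-|k|)/H^2$ for $|k|<H$. Take $\beta=\delta/2$ in Lemma \ref{lem:entropy}. With a large absolute constant $C$, put
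\[
D=\big\lceil(5C_\beta\nu/a)^{1/2}\big\rceil,\qquad L=2D^2+1,\qquad j_*=\Big\lfloor\frac\nu{CD}\Big\rfloor.
\]
Then $D\asymp(\log q)^{1/3-\eps/2}$. In particular $D\log D=o(a)$, and $a\leq j_*\leq b=\lfloor\delta v(q)\rfloor$.

\begin{lemma}\label{lem:nonconc}
The random word $w$ satisfies \eqref{eq:nonconc}.
\end{lemma}
\begin{proof}
Suppose that $v_\fB(S_w-S_{w'})\geq\nu/2$ on a ball of radius $p^{-j_*}$. By \eqref{eq:convex}, the valuation on the ball of radius $p^{-a}$ containing $\fB$ is at least $CaD/2$. Let $c_j'$ and $K_i'$ be the data of $w'$, and put $G(\mu,u)=\sum_j(c_j(u)-c_j'(u))\mu^j$. Differentiating in $\mathsf x$ shows that
\[
|G(\mu,u)|_p\leq p^{-CaD/3}
\]
on a polydisc $|\mu-\mu_1|_p,|u-u_1|_p\leq p^{-2a}$ in $\C_p^2$, where $|\mu_1|_p\leq1$.

For such $u$, Lemma \ref{lem:word}(2) gives $|G|_p\leq1$ on $|\mu-\mu_1|_p\leq p^{a/2}$. The logarithm of the Gauss norm is convex in the logarithm of the radius. Hence $|G|_p\leq p^{-CaD/15}$ on $|\mu|_p\leq1$, and each $c_j(u)-c_j'(u)$ obeys the same bound. By Lemma \ref{lem:word}(1), the polynomial $(u(1+u^2)^2)^j(c_j-c_j')$ therefore has Gauss norm at most $p^{-CaD/15+O(aj)}$ on $|u|_p\leq1$. For $j\geq2$, divide it by $(1-u)^j$, which preserves the Gauss norm, and put $u=1$. If $C$ is large, Lemma \ref{lem:word}(3) gives
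\[
\sum_i(-1)^iK_i^j\equiv\sum_i(-1)^i(K_i')^j\pmod{H^{3D}}\qquad(2\leq j\leq D).
\]
Both sides are at most $L(LH)^D<H^{3D}/2$ in absolute value, so they are equal.

The $K_i$ determine the $k_i$, and they lie in an interval of $P=2LH+1$ integers. The sum $\sum(-1)^iK_i$ takes at most $LP$ values. For each of them, orthogonality bounds the number of solutions by $PJ_{D^2,D}(P)$. Each word has probability at most $H^{-L}$. By \eqref{eq:VMVT}, the probability in \eqref{eq:nonconc} is at most
\[
H^{-L}LP^2J_{D^2,D}(P)\leq D^{O(D^3)}H^{1-D^2/4}\leq H^{-D^2/5}\leq N^{-C_\beta}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:bilinear}}
Define functions on $p^h\Z_p$ by $f_1(x)=A(m)$ if $m\in m_0e^x(1+q\Z_p)$, and $f_2(x)=\overline{B(n)}$ if $n\in n_0e^x(1+q\Z_p)$. Here $|m|,|n|\leq qe^{-\Delta}$, and the value is zero if there is no such integer. The bilinear form has absolute value
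\[
q^2|F''(0)|_p^{-1/2}|\langle Uf_1,f_2\rangle|.
\]
We have $\|f_2\|=q^{-1/2}\|B\|_2$. Flatness gives $\|f_1\|\leq q^{-1/2}\cN$. It also gives $\|\Pi_zf\|\leq q^{-1/2}\cN/r$ for the projection $f$ of $f_1$ to $V$. Indeed, since $Np^h\leq q$, the range of $\Pi_z$ consists of functions that are supported on one class of $m$ modulo $r$ and transform by one character of $1+(q/r)\Z_p$.

Let $\mathsf P=\mathbb E\,\mathsf e_k$ and $\mathsf P'=\mathbb E\,\mathsf e_k'$. The operator $\mathsf P$ is multiplication by
\[
\Big|\frac1H\sum_{0\leq j<H}\e(jHm_0e^x/q)\Big|^2.
\]
This is at least $1/2$ on the support of $f_1$, because $H^2e^{-\Delta}\leq1/4$. The same holds for $\mathsf P'$ and $f_2$. Put $f_0=\mathsf P^{-1/2}f_1$, and consider the positive operator $\mathcal A=\mathsf P^{1/2}U^*\mathsf P'U\mathsf P^{1/2}$. With $l=D^2+1$, Cauchy--Schwarz and H\"older's inequality give
\[
|\langle Uf_1,f_2\rangle|^2\leq2\|f_2\|^2\langle\mathcal Af_0,f_0\rangle\leq2\|f_2\|^2\|f_0\|^{2-2/l}\langle\mathcal A^lf_0,f_0\rangle^{1/l}.
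\]
Since $L=2l-1$, Lemmas \ref{lem:entropy} and \ref{lem:nonconc} show that
\[
\langle\mathcal A^lf_0,f_0\rangle=\mathbb E\,\langle wf,f\rangle\ll q^{-1}\cN^2\nu^2p^{-\beta j_*/16}.
\]
Finally, $j_*/l\asymp\nu/D^3\asymp(\log q)^{3\eps/2}$ and $|F''(0)|_p\geq qp^{-h}$. The proposition follows.\qed

\section{Proof of Lemma \ref{lem:reg}}
\subsection{Separation of variables}
Fix $s=s_1>0$. By homogeneity, $\Xi=s^2\Xi_1(s_-/s,s_+/s)$, with $\Xi_1$ smooth and supported in $[-2,2]^2$. Expanding $\Xi_1$ in a Fourier series writes $\Omega$ as an absolutely convergent combination of functions $s^2g_1'(s_-)g_2'(s_+)$, with $g_1,g_2$ as in \eqref{eq:A}.

On the support of $\Phi$ we have
\[
|a+d+i(c-b)|^2=a^2+b^2+c^2+d^2+2(ad-bc)\geq a^2+b^2+c^2+d^2.
\]
Localize smoothly to $R/8\leq|a+d+i(c-b)|\leq R/2$, with $R\in2^\Z$, and expand in a Fourier series. The localized $\Phi$ becomes an absolutely convergent combination of functions
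\[
R^{-\kappa}K_R(ad-bc)\,\beta_1(a/R,d/R)\,\beta_2(c/R,b/R),
\]
with $\beta_1,\beta_2$ as in \eqref{eq:A}. Here $K_R=K$ for $R\geq1$, while for $R<1$ it is $K$ smoothly cut off to $[0,R^2]$. Write $K_R(x)=\int\widehat K_R(\theta)e(\theta x/R^2)\,d\theta$, and put
\[
X=MR^2,\qquad Z=1+R^2+|\theta|.
\]
Then $\int|\widehat K_R(\theta)|Z^{3/2}d\theta\ll\min(R^{2\kappa-2},R^3)$.

Thus $\iint\Theta_{\rm reg}\Omega\,ds_2\,ds_3$ is a combination, with weights $s^2M^{-1}R^{-\kappa}\widehat K_R(\theta)$, of the sums
\[
\cB=\sum_{abcd\neq0}\varphi(\gamma)\,W_1(a,d)\,W_2(\sqrt\varpi c,\sqrt\varpi b)\,e\Big(\frac{\theta(m-n)}X\Big),
\]
where $W_1,W_2$ are as in \eqref{eq:A}. We will show that
\begin{equation}\label{eq:goal}
\cB\ll X(1+s)Z^{3/2}\times\begin{cases}1,&s\leq4\Delta,\\(\log q)^{-4},&4\Delta<s\leq\log Q,\\e^{-s/8},&s>\log Q.\end{cases}
\end{equation}
The series $\sum_RR^{2-\kappa}\min(R^{2\kappa-2},R^3)$ converges for $\kappa\geq6$. Integration over $s$ then gives $\int\Theta_{\rm reg}\Omega\ll\Delta^4$, which is Lemma \ref{lem:reg}.

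Terms with $p\mid m$ occur only when $\varpi=1$ and $p\nmid n$. Lemma \ref{lem:phi}(2) then interchanges the roles of $(a,d)$ and $(b,c)$, so we may assume that $p\nmid m$. We split $\cB$ into pieces and give each a \emph{depth} $j$.
\begin{enumerate}
\item[(i)] If $p\nmid m+n$, we fix $v(b)$ and $v(c)$, and put $j=(v(b)+v(c))/2$.
\item[(ii)] If $p\mid m+n$, we fix $j=\min(v(m+n),j_0)$, where $j_0=\lfloor v(q)/3\rfloor-C_2$ for a large constant $C_2$.
\end{enumerate}
There are $O(1+j)$ pieces of depth $j$. Each has the form $\sum A(m)B(n')\varphi_*(n'/m)$. Here $n'$ is the part of $n$ prime to $p$, and $\varphi_*$ is a function on $(\Z/q'\Z)^\times$ with $q'\mid q$. By Lemma \ref{lem:L2},
\begin{equation}\label{eq:norms}
\|A\|_2^2\ll Xs,\qquad\|B\|_2^2\ll p^{-2j}Xs.
\end{equation}
Let $\widehat\varphi_*(\psi)=\sum_{x\bmod q'}\varphi_*(x)\overline\psi(x)$.

\subsection{The bound without cancellation}
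\begin{lemma}\label{lem:trivial}
A piece of depth $j$ is $\ll p^{-j/4}X(1+s)Z^{5/4}$.
\end{lemma}
\begin{proof}
In case (i), Lemma \ref{lem:phi}(3) allows us to take $q'\asymp\max(1,q/p^j)$. We claim that $\widehat\varphi_*(\psi)\ll1$. This is trivial if $q'\ll1$. Otherwise insert \eqref{eq:phi}, split into $O(1)$ balls, and apply Lemma \ref{lem:sp} with $|F''|_p\asymp q'$. Each class modulo $q'$ contains $O(p^jZ)$ values of $m$ and $O(Z)$ values of $n'$. By Plancherel's formula and \eqref{eq:norms}, the piece is $\ll p^{-j/2}XsZ$.

In case (ii) we have $\varpi=1$, $p\nmid n$ and $q'=q$. The piece vanishes unless $E^0$ contains a square root $u_0$ of $-1$. Write $n/m=-e^x$, so that $v(x)=v(m+n)$. For each of the two choices of $u_0$, the phase in \eqref{eq:phi} satisfies
\[
F'(x)=\frac{Tu_0}{2\cosh(x/2)}.
\]
When $v(x)=j$, this gives $|F''(x)|_p=qp^{-j}$ and $|F'(x)-F'(0)|_p=qp^{-2j}$. Write $\psi(e^x)=\e(tx)$ for $x\in p\Z_p$. If $j<j_0$, cover the set $v(x)=j$ by $O(1)$ balls and apply Lemma \ref{lem:sp}. We find that $\widehat\varphi_*(\psi)\ll p^{j/2}$, and that it vanishes unless $|t\pm Tu_0/2|_p\ll qp^{-2j}$. The same holds for $j=j_0$. There the bound is the trivial one, and the vanishing holds because $\e(F(x)-F'(0)x)$ has period $p^{j_0+O(1)}$ on $p^{j_0}\Z_p$.

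If $j\ll1$, we conclude as in case (i). Otherwise $\widehat\varphi_*$ is supported on two cosets of primitive characters, of index $r'\asymp p^{2j}$ with $r'\leq q^{2/3}$. So the piece is
\[
\ll p^{j/2}\max_{\psi\text{ primitive}}\|A\|_{\overline\psi,r'}\|B\|_{\psi,r'}.
\]
If $r'\leq r$ and $R\leq r$, then $Xe^s\leq qr^3$, and Lemma \ref{lem:flat}(1) gives $O(p^{-3j/2}X(1+s))$. Otherwise $p^jZ$ exceeds a fixed power of $q$. Lemma \ref{lem:flat}(2), applied with a sufficiently small $\eps'$, then gives
\[
p^{-j/2}q^{\eps'}XZ^{1+\eps'}\ll p^{-j/4}XZ^{5/4}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
Summing Lemma \ref{lem:trivial} over the pieces gives $\cB\ll X(1+s)Z^{5/4}$. This proves the first case of \eqref{eq:goal}. It also proves the third, since $\cB=0$ unless $X\geq1$, and this forces $Z\geq e^{s/2}$ when $s>\log Q$. It proves the second case when $Z\geq(\log q)^{16}$.

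Suppose finally that $4\Delta<s\leq\log Q$ and $Z<(\log q)^{16}$. Then $X\leq qe^{-\Delta}$ and $Xe^s\leq qr^3$. By Lemma \ref{lem:trivial}, the pieces with $p^j\geq(\log q)^{20}$ are acceptable. In the others we insert \eqref{eq:phi}. If $X<q^{1/4}$, then the bound $\varphi(\gamma)\ll(p^j/q)^{1/2}$ and \eqref{eq:norms} already save a power of $q$.

If $X\geq q^{1/4}$, then $A$ is $\cN$-flat with $\cN^2\ll X(\log q)^3$, by Lemma \ref{lem:flat}(1). Choose $h$ with $p^h\asymp(\log q)^{300}$, and split $m$ and $n$ into cosets of $1+p^h\Z_p$. This preserves flatness, because $p^h\mid r$. It leaves $(\log q)^{O(1)}$ sums, on each of which $\mathsf c(u)$ is constant and $|u(1+u^2)|_p\gg p^{-j}$. Proposition \ref{prop:bilinear} applies to all of them. Their total is
\[
\ll X(\log q)^{O(1)}\exp(-(\log q)^\eps).
\]
This proves \eqref{eq:goal}, and with it Lemma \ref{lem:reg} and Theorem \ref{thm:main}.\qed

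\end{document}
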